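\documentclass[11pt]{amsart}

\usepackage[margin=3.5cm]{geometry}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\def\IR{\mathbb R}
\def\IZ{\mathbb Z}
\def\eps{\varepsilon}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Sph}{\mathbb{S}}

\begin{document}

\title[The first eigenvalue after attaching a thin handle or cross cap]
{A variational proof of the asymptotics of the first eigenvalue after
attaching a thin handle or cross cap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matthiesen and Siffert determined how the first eigenvalue of a closed surface
reacts when a collapsing flat handle or cross cap is attached.
We give a short proof of both of their main theorems, with a corrected
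coefficient in the second one.
It compares the first eigenvalue with the smaller eigenvalue of a $2\times 2$
matrix, using only the min-max principle, Fourier series and the
Cauchy--Schwarz inequality.
The argument treats handles and cross caps at once and covers a larger range
of parameters.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\Sigma,g)$ be a closed connected Riemannian surface, and let
$$
0=\lambda_0(\Sigma)<\lambda_1(\Sigma)\leq\lambda_2(\Sigma)\leq\dots
$$
be the eigenvalues of its Laplacian, repeated according to multiplicity.
This note is concerned with the first eigenvalue of the surfaces
$\Sigma_{\eps,h}$ that result from gluing a flat cross cap or cylinder of
small radius $\eps$ and height $h$ to $\Sigma$.

The limit of the spectrum under such degenerations was studied in
\cite{anne,post}.
Finer information is needed to decide whether $\lambda_1\cdot\area$ goes up or
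down, since the area changes only by an amount of order $\eps$.
The interest in this question comes from the work of Petrides \cite{petrides},
which reduced the existence of metrics maximizing $\lambda_1\cdot\area$ on
orientable surfaces to the strict growth of the supremum with the genus.
Matthiesen and Siffert \cite{MS} showed that $\lambda_1\cdot\area$ goes up for
suitable $h$ if the first eigenfunctions of $\Sigma$ have a certain symmetry.
In the absence of this symmetry they found a drop of order $\eps^{1/2}$.
Our aim is to derive these two theorems from one elementary inequality.

\smallskip

We begin by recalling the surfaces from \cite{MS}.
A real number $k\geq 1$ is fixed throughout, and $\rho=\eps^k$.

\subsection{Gluing in a flat cross cap}

Choose $x_0\in\Sigma$ and conformal polar coordinates $(r,\theta)$ centered at
$x_0$, valid for $r\leq R$.
Remove the disk $B_0=\{r<\rho\}$ and glue in the flat M\"obius band
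$$
M_{\eps,h}=\Sph^1(\eps)\times[0,h]/\sim,
\qquad (\theta,t)\sim(\theta+\pi,h-t),
$$
identifying the two boundary circles through their angular coordinates.

\subsection{Gluing in a flat cylinder}

Choose distinct points $x_0,x_1\in\Sigma$ with disjoint coordinate disks as
above.
Remove the disks $B_0,B_1$ of radius $\rho$ around them and glue in, in the
same way, the flat cylinder
$$
C_{\eps,h}=\Sph^1(\eps)\times[0,h].
$$

In either case we call the attached piece $N$, the union of the removed disks
$B$, and their number $p\in\{1,2\}$.
Sums over $j$ run from $0$ to $p-1$.
The surface $\Sigma_{\eps,h}=(\Sigma\setminus B)\cup N$ carries the metric $g$
on $\Sigma\setminus B$ and the flat metric on $N$.
The space $W^{1,2}(\Sigma_{\eps,h})$ consists of the functions that are
$W^{1,2}$ on both pieces and have matching traces, and the eigenvalues are the
min-max values of the Rayleigh quotient on this space.
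Note that $\area(N)=p\pi h\eps$.

\subsection{Main results}

We abbreviate
$$
\lambda_*=\lambda_1(\Sigma),\qquad \lambda=\frac{\pi^2}{h^2},
$$
so that $\lambda$ is the lowest Dirichlet eigenvalue of $N$.
Let $h_*$ be the height at which $\lambda=\lambda_*$.
We fix any $0<h_0<h_*<h_1$ and always take $h\in[h_0,h_1]$.
Let $E$ be the $\lambda_*$-eigenspace of $\Sigma$ and put
$$
\gamma=\max\Big\{\sum_j\phi(x_j)\ :\ \phi\in E,\ \|\phi\|_{L^2(\Sigma)}=1\Big\}
\geq 0 .
$$
We denote a maximizer by $\phi_0$.
The symmetry assumption of \cite{MS} is that $\gamma=0$.
It says that $\phi(x_0)=0$ for all $\phi\in E$ in the case of a cross cap, and
that $\phi(x_0)+\phi(x_1)=0$ for all $\phi\in E$ in the case of a cylinder.

All constants, including those implicit in $O(\cdot)$ and in the words
``$\eps$ small'', depend only on $(\Sigma,g)$, the charts, $k$, $h_0$ and
$h_1$, unless we say otherwise.

\begin{theorem}\label{main_1}
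Suppose that $\gamma=0$.
There is $C>0$ such that, for $\eps$ small and every $h\in[h_0,h_1]$ with
$\pi^2/h^2\geq\lambda_*+C\eps\log(1/\eps)$,
\begin{align*}
\lambda_1(\Sigma_{\eps,h})\area(\Sigma_{\eps,h})
&\geq \lambda_1(\Sigma)\area(\Sigma)+p\pi h\lambda_*\eps-O(\eps^2)\\
&>\lambda_1(\Sigma)\area(\Sigma).
\end{align*}
In particular, this holds for $h=h_0$, and for the height $h_\eps$ given by
$\pi^2/h_\eps^2=\lambda_*+\eps^{3/4}$.
\end{theorem}

This contains both parts of \cite[Theorem 1.2]{MS}, where $k>4$ is assumed and
the cylinder is treated for the height $h_\eps$.
The case $k=1$ was left open in \cite[Remark 1.11]{MS}.

\smallskip

For the second theorem we set
\begin{equation}\label{eq_def_b}
\sigma=\frac1p\Big(\frac{2\pi}{h}\Big)^{3}\eps,
\qquad b=\gamma\,\sigma^{1/2}.
\end{equation}
If $\gamma>0$, let $f_\eps=f_\eps(h)$ be the positive root of
\begin{equation}\label{eq_def_f}
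f_\eps^2-1=\frac{\lambda-\lambda_*}{b}\,f_\eps .
\end{equation}
This is the function defined in \cite[(1.6)]{MS} for $p=1$ and in
\cite[(1.10)]{MS} for $p=2$.

\begin{theorem}\label{main_2}
Suppose that $\gamma>0$. Then, uniformly in $h\in[h_0,h_1]$,
\begin{equation}\label{eq_main_2}
\lambda_1(\Sigma_{\eps,h})
=\lambda_1(\Sigma)-f_\eps(h)^{-1}\,b+O(\eps\log(1/\eps)).
\end{equation}
If $D>0$ is fixed and $|h-h_*|\leq D\eps^{1/2}$, then
$\lambda_1(\Sigma_{\eps,h})\area(\Sigma_{\eps,h})
<\lambda_1(\Sigma)\area(\Sigma)$ for $\eps$ small depending on $D$.
In this range, and for a cross cap, \eqref{eq_main_2} takes the form
\begin{equation}\label{eq_main_2_cap}
\lambda_1(\Sigma_{\eps,h})
=\lambda_1(\Sigma)
-4\Big(\frac{h}{2\pi}\Big)^{1/2}
f_\eps(h)^{-1}\lambda_1(\Sigma)\phi_0(x_0)\,\eps^{1/2}
+O_D(\eps\log(1/\eps)).
\end{equation}
\end{theorem}

\begin{rem}
Formula \eqref{eq_main_2_cap} is \cite[Theorem 1.7]{MS} with one correction:
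the factor $4(h/2\pi)^{1/2}$ is missing from the arXiv version of that paper.
Some such factor is needed for the correction term to scale like an eigenvalue.
It equals $\eps^{-1/2}$ times the integral of the normalized Dirichlet ground
state of $M_{\eps,h}$.
This integral is computed correctly in \cite{MS}, and the factor is lost only
in the last step of the proof.
At $h=h_*$ it is $(64/\lambda_*)^{1/4}$, so the uncorrected formula holds only
if $\lambda_1(\Sigma)=64$.
\end{rem}

\subsection{Difficulties and ideas}

Near $h=h_*$ the first eigenfunctions of $\Sigma$ are in resonance with the
ground state of $N$.
The approach of \cite{MS} is to follow the eigenfunctions of $\Sigma_{\eps,h}$
through this resonance.
It requires pointwise bounds from De Giorgi--Nash--Moser theory, a convergence
theorem for the spectrum, and several families of quasimodes, some of them
built from Green's functions.

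We work instead with the quadratic form $\int(|\nabla u|^2-\mu u^2)$ and never
estimate an eigenfunction of $\Sigma_{\eps,h}$.
On $N$ this form splits into Fourier modes.
The non-constant modes supply, up to a factor $1-O(\eps^2)$, the energy needed
to fill in the removed disks harmonically.
The constant mode contributes at worst a negative multiple of the square of a
single linear functional.
We are left with a rank one perturbation of the corresponding form on $\Sigma$,
and the Cauchy--Schwarz inequality tells us when that is non-negative.
The outcome is a lower bound for $\lambda_1(\Sigma_{\eps,h})$ that is close to
the smaller eigenvalue of
$$
\begin{pmatrix}\lambda_*&-b\\-b&\lambda\end{pmatrix}.
$$
This already gives Theorem~\ref{main_1}.
One test function provides the matching upper bound for Theorem~\ref{main_2}.

\subsubsection{Relation to other work}

Harmonic extension across small holes goes back at least to Rauch and Taylor
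\cite{rt}.
That a long cylinder pays for this extension with a constant close to $1$ was
observed by Karpukhin, Kusner, McGrath and Stern \cite[Lemma 8.11]{KKMS}.
Imposing the mean value condition on the extended function, and then splitting
off the first eigenspace, is also done by Karpukhin, Petrides and Stern
\cite[Section 3]{KPS}.
The papers \cite{petrides2,KPS} settle the existence problem for maximizing
metrics.
They argue by contradiction about suprema of $\lambda_1\cdot\area$ and do not
give the asymptotics of $\lambda_1(\Sigma_{\eps,h})$.
Our treatment of the rank one term is an elementary case of the
Birman--Schwinger principle, and our test function combines crude versions of
the quasimodes in \cite{MS}.
For the related problem of Euclidean domains joined by a thin tube, see the
expansions of Gadyl'shin \cite{gadylshin}.
No result from these papers is used below.

\smallskip

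\textbf{Outline.}
In Section~\ref{sec_est} we prove the estimates on $N$ and near the removed
disks.
Section~\ref{sec_bounds} turns them into bounds for
$\lambda_1(\Sigma_{\eps,h})$, from which the two theorems are read off in
Section~\ref{sec_proofs}.

\section{Estimates for the attached region}\label{sec_est}

We first record two classical inequalities on an interval.

\begin{lemma}\label{lem_interval}
Let $y\in W^{1,2}(0,T)$, $m>0$ and $0<\kappa<\pi/(2T)$. Then
\begin{align}
\int_0^T (y'^2+m^2y^2)&\geq m\tanh(mT)\,y(0)^2,\label{eq_tanh}\\
\int_0^T (y'^2-\kappa^2y^2)&\geq-\kappa\tan(\kappa T)\,y(0)^2.\label{eq_tan}
\end{align}
By reflection, the same holds with $y(T)$ in place of $y(0)$.
\end{lemma}

\begin{proof}
If $\chi>0$ solves $\chi''=q\chi$ on $[0,T]$, we have Jacobi's identity
$$
y'^2+qy^2=(y'-y\chi'/\chi)^2+(y^2\chi'/\chi)'.
$$
Integrate it with $\chi=\cosh(m(T-t))$ and $\chi=\cos(\kappa(T-t))$,
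respectively.
\end{proof}

For $v\in W^{1,2}(\Sigma)$ let $\ell(v)$ be the sum of the averages of $v$ over
the circles $\partial B_j$, taken with respect to $d\theta$.
For $u\in W^{1,2}(\Sigma_{\eps,h})$ let $\tilde u\in W^{1,2}(\Sigma)$ be the
function that equals $u$ on $\Sigma\setminus B$ and is harmonic in $B$.
The next lemma is the main step.

\begin{lemma}\label{lem_neck}
For $\eps$ small, all $0<\mu<\lambda$ and all $u\in W^{1,2}(\Sigma_{\eps,h})$,
$$
\int_N(|\nabla u|^2-\mu u^2)
\geq(1-C\eps^2)\int_B|\nabla\tilde u|^2
-\frac{\sigma}{\lambda-\mu}\,\ell(\tilde u)^2,
$$
where $C$ does not depend on $\mu$.
\end{lemma}

\begin{proof}
Cutting $N$ along $\{t=h/2\}$ leaves $p$ copies $Z_j$ of
$\Sph^1(\eps)\times[0,h/2]$.
We parametrize $Z_j$ by the angle $\theta$ of $\partial B_j$ and the distance
$t$ to $\partial B_j$, and write $u=\sum_{n\in\IZ}a_{j,n}(t)e^{in\theta}$ there.
By Parseval's identity and the conformal invariance of the Dirichlet energy,
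\begin{align*}
\int_{Z_j}(|\nabla u|^2-\mu u^2)
&=2\pi\eps\sum_{n}\int_0^{h/2}
\Big(|a_{j,n}'|^2+\Big(\frac{n^2}{\eps^2}-\mu\Big)|a_{j,n}|^2\Big)\,dt,\\
\int_{B_j}|\nabla\tilde u|^2&=2\pi\sum_{n}|n|\,|a_{j,n}(0)|^2 .
\end{align*}

For $n\neq0$ we apply \eqref{eq_tanh} to the real and imaginary parts of
$a_{j,n}$, with $m=(n^2/\eps^2-\mu)^{1/2}$.
Since $\mu\leq\pi^2/h_0^2$, we have $\eps m\geq(1-C\eps^2)|n|$, and hence also
$\tanh(mh/2)\geq1-2e^{-mh}\geq1-C\eps^2$.
So the modes with $n\neq 0$ contribute at least
$(1-C\eps^2)\int_B|\nabla\tilde u|^2$ in total.

The modes with $n=0$ contribute $2\pi\eps\sum_jI(a_{j,0})$, where
$I(y)=\int_0^{h/2}(y'^2-\mu y^2)$.
Put $\kappa=\sqrt\mu<\pi/h$ and $s=\sum_ja_{j,0}$, so that
$s(0)=\ell(\tilde u)$.
If $p=2$, then $d=a_{0,0}-a_{1,0}$ vanishes at $h/2$.
Thus $I(d)\geq0$ by the reflected form of \eqref{eq_tan}, and
$\sum_jI(a_{j,0})=\frac12I(s)+\frac12I(d)\geq\frac12I(s)$.
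For both values of $p$, \eqref{eq_tan} now gives
$$
2\pi\eps\sum_jI(a_{j,0})\geq\frac{2\pi\eps}{p}I(s)
\geq-\frac{2\pi\eps}{p}\,\kappa\tan(\kappa h/2)\,\ell(\tilde u)^2 .
$$
Finally, $\tan x\leq(\pi/2-x)^{-1}$ on $(0,\pi/2)$, so that
$$
\kappa\tan(\kappa h/2)\leq\frac{2\kappa}{h(\sqrt\lambda-\kappa)}
=\frac{2\kappa(\sqrt\lambda+\kappa)}{h(\lambda-\mu)}
\leq\frac{4\lambda}{h(\lambda-\mu)} .
$$
This proves the lemma, because $8\pi\eps\lambda/(ph)=\sigma$.
\end{proof}

We also need to know the size of $\ell$.

\begin{lemma}\label{lem_mean}
For $\eps$ small, $\phi\in E$ and $w\in W^{1,2}(\Sigma)$,
$$
|\ell(\phi)|\leq(\gamma+C\eps^2)\|\phi\|_{L^2(\Sigma)},
\qquad
|\ell(w)|\leq C\log^{1/2}(1/\eps)\,\|w\|_{W^{1,2}(\Sigma)} .
$$
\end{lemma}

\begin{proof}
The space $E$ is finite dimensional and consists of smooth functions.
The linear term in the Taylor expansion of $\phi$ at $x_j$ has average zero on
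$\partial B_j$.
Hence $\ell(\phi)=\sum_j\phi(x_j)+O(\rho^2)\|\phi\|_{L^2}$, which gives the
first bound.

For the second, let $\bar w(r)$ be the average of $w$ over the circle of radius
$r$ around $x_j$.
The trace theorem on a fixed disk gives $|\bar w(R)|\leq C\|w\|_{W^{1,2}}$, and
by Cauchy--Schwarz
\[
|\bar w(\rho)-\bar w(R)|
\leq\frac1{2\pi}\int_\rho^R\!\int_0^{2\pi}|\partial_rw|\,d\theta\,dr
\leq\Big(\frac{\log(R/\rho)}{2\pi}\Big)^{1/2}\|\nabla w\|_{L^2}.
\qedhere
\]
\end{proof}

\section{Bounds for the first eigenvalue}\label{sec_bounds}

Let
$$
\nu(x,y,z)=\min_{\alpha^2+\beta^2=1}(x\alpha^2+y\beta^2-2z\alpha\beta)
$$
be the smaller eigenvalue of
$\left(\begin{smallmatrix}x&-z\\-z&y\end{smallmatrix}\right)$.
It is $1$-Lipschitz in each variable, and $\nu(x,y,0)=\min\{x,y\}$.
For $z>0$ it is the unique number $\mu$ with
\begin{equation}\label{eq_char}
\mu<\min\{x,y\}\qquad\text{and}\qquad(x-\mu)(y-\mu)=z^2 .
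\end{equation}

\subsection{The lower bound}

\begin{prop}\label{prop_lower}
For $\eps$ small,
$$
\lambda_1(\Sigma_{\eps,h})
\geq\nu\big(\lambda_*,\,\lambda-C\eps\log(1/\eps),\,b\big)-C\eps^2 .
$$
\end{prop}

\begin{proof}
The span of the first two eigenfunctions of $\Sigma_{\eps,h}$ contains a
function $u\neq0$ with $\int_\Sigma\tilde u=0$.
Its Rayleigh quotient is at most $\lambda_1(\Sigma_{\eps,h})$.
Decompose $\tilde u=\phi+w$, where $\phi\in E$ and $w$ is orthogonal to $E$ and
to the constants.
Writing $\|\cdot\|$ for the norm of $L^2(\Sigma)$, we have
$\Lambda\|w\|^2\leq\|\nabla w\|^2$, where $\Lambda$ is the smallest eigenvalue
of $\Sigma$ above $\lambda_*$.

Let $0<\mu<\min\{\lambda_*,\lambda\}$.
We add the integral over $\Sigma\setminus B$ to the inequality of
Lemma~\ref{lem_neck} and obtain, for $\eps$ small,
\begin{equation}\label{eq_form}
\begin{split}
\int_{\Sigma_{\eps,h}}(|\nabla u|^2-\mu u^2)
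&\geq(1-C\eps^2)\|\nabla\tilde u\|^2-\mu\|\tilde u\|^2
-\frac{\sigma}{\lambda-\mu}\ell(\tilde u)^2\\
&\geq(x-\mu)\|\phi\|^2+c\|\nabla w\|^2
-\frac{\sigma}{\lambda-\mu}\ell(\tilde u)^2 ,
\end{split}
\end{equation}
with $x=(1-C\eps^2)\lambda_*$ and $c=\frac12(1-\lambda_*/\Lambda)>0$.
By Lemma~\ref{lem_mean},
$$
\sigma^{1/2}|\ell(\tilde u)|\leq z\|\phi\|+(c\delta)^{1/2}\|\nabla w\|,
$$
with $z=b+C\eps^{5/2}>0$ and $\delta=C\eps\log(1/\eps)$.

None of $x,z,\delta$ depends on $\mu$, so we may now choose
$\mu=\nu(x,\lambda-\delta,z)$.
This number is positive for $\eps$ small.
By \eqref{eq_char} it is less than $x$ and $\lambda$, and it satisfies
$z^2/(x-\mu)+\delta=\lambda-\mu$.
Therefore Cauchy--Schwarz gives
\begin{align*}
\sigma\,\ell(\tilde u)^2
&\leq\Big(\frac{z^2}{x-\mu}+\delta\Big)
\big((x-\mu)\|\phi\|^2+c\|\nabla w\|^2\big)\\
&=(\lambda-\mu)\big((x-\mu)\|\phi\|^2+c\|\nabla w\|^2\big).
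\end{align*}
So the right hand side of \eqref{eq_form} is non-negative, and
$\lambda_1(\Sigma_{\eps,h})\geq\mu$.
As $\nu$ is Lipschitz, $\mu\geq\nu(\lambda_*,\lambda-\delta,b)-C\eps^2$.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{prop_upper}
For $\eps$ small,
$\lambda_1(\Sigma_{\eps,h})\leq\nu(\lambda_*,\lambda,b)+C\eps$.
\end{prop}

\begin{proof}
We transplant $\phi_0$ to a function $\Phi$ on $\Sigma_{\eps,h}$.
On the annuli $\{\rho\leq r\leq2\rho\}$ we set
$\Phi(r,\theta)=\phi_0(2(r-\rho),\theta)$, and on the rest of
$\Sigma\setminus B$ we set $\Phi=\phi_0$.
Then $\Phi=\phi_0(x_j)$ on $\partial B_j$.
We extend $\Phi$ to $N$ as a constant if $p=1$, and as an affine function of
$t$ if $p=2$.
Both $\Phi$ and $\nabla\Phi$ are uniformly bounded, and only regions of area
$O(\eps)$ have been changed.
Hence, with all integrals taken over $\Sigma_{\eps,h}$,
$$
\int\Phi=O(\eps),\qquad\int\Phi^2=1+O(\eps),\qquad
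\int|\nabla\Phi|^2=\lambda_*+O(\eps).
$$
Next let $\psi=(2/(p\pi h\eps))^{1/2}\sin(\pi t/h)$ on $N$, and $\psi=0$
elsewhere. Then
$$
\int\psi=\Big(\frac{8ph\eps}{\pi}\Big)^{1/2},\qquad\int\psi^2=1,\qquad
\int|\nabla\psi|^2=\lambda .
$$
Since $\Phi$ is affine in $t$ and $\psi$ is symmetric about $t=h/2$,
$$
\int\nabla\Phi\cdot\nabla\psi=0,\qquad
\int\Phi\psi=\frac\gamma p\int\psi=\frac b\lambda .
$$

Write $\nu=\nu(\lambda_*,\lambda,b)$ and let $(\alpha,\beta)$ be a
corresponding unit eigenvector, so that
$$
\lambda_*\alpha^2+\lambda\beta^2=\nu+2b\alpha\beta,
\qquad(\lambda-\nu)\beta=b\alpha .
$$
Let $u$ be $\alpha\Phi+\beta\psi$ minus its mean value.
Subtracting the mean changes the squared $L^2$-norm by $O(\eps)$.
Thus $\int u^2=1+2b\alpha\beta/\lambda+O(\eps)\geq1/2$, and
$$
\int|\nabla u|^2-\nu\int u^2
=2b\alpha\beta\,\frac{\lambda-\nu}{\lambda}+O(\eps)
=\frac{2b^2\alpha^2}{\lambda}+O(\eps)=O(\eps).
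$$
The claim follows, since $\lambda_1(\Sigma_{\eps,h})$ is at most the Rayleigh
quotient of $u$.
\end{proof}

\section{Proofs of the main results}\label{sec_proofs}

Since $\rho\leq\eps$, we have
\begin{equation}\label{eq_area}
\area(\Sigma_{\eps,h})=\area(\Sigma)+p\pi h\eps+O(\eps^2).
\end{equation}

\subsection{The symmetric case}

\begin{proof}[Proof of Theorem~\ref{main_1}]
Here $b=0$, so Proposition~\ref{prop_lower} reads
$$
\lambda_1(\Sigma_{\eps,h})
\geq\min\{\lambda_*,\,\lambda-C\eps\log(1/\eps)\}-C\eps^2 .
$$
For the heights in the statement the minimum is $\lambda_*$.
Multiplying by \eqref{eq_area} finishes the proof.
\end{proof}

\subsection{The non-symmetric case}

\begin{proof}[Proof of Theorem~\ref{main_2}]
Propositions~\ref{prop_lower} and \ref{prop_upper} and the Lipschitz continuity
of $\nu$ give
$$
\lambda_1(\Sigma_{\eps,h})=\nu(\lambda_*,\lambda,b)+O(\eps\log(1/\eps)).
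$$
Equation \eqref{eq_def_f} says that $\lambda_*-b/f_\eps=\lambda-bf_\eps$.
This common value satisfies \eqref{eq_char} for
$(x,y,z)=(\lambda_*,\lambda,b)$, so it equals $\nu(\lambda_*,\lambda,b)$.
This proves \eqref{eq_main_2}.

Now let $|h-h_*|\leq D\eps^{1/2}$.
Then $\lambda-\lambda_*=O_D(\eps^{1/2})$, while $b$ is comparable to
$\eps^{1/2}$.
By \eqref{eq_def_f}, both $f_\eps$ and $1/f_\eps$ are bounded in terms of $D$.
So \eqref{eq_main_2} shows that the eigenvalue drops by at least
$c_D\eps^{1/2}$ for some $c_D>0$, which outweighs the gain in \eqref{eq_area}.
Finally, for $p=1$,
$$
b=\Big(\frac{2\pi}{h}\Big)^{3/2}\phi_0(x_0)\,\eps^{1/2}
=4\Big(\frac h{2\pi}\Big)^{1/2}\lambda\,\phi_0(x_0)\,\eps^{1/2}.
$$
Replacing $\lambda$ by $\lambda_*$ here costs $O_D(\eps)$ and yields
\eqref{eq_main_2_cap}.
\end{proof}

\begin{rem}
Smoothness of $g$ was used only in the coordinate disks around the points
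$x_j$.
The proofs therefore apply unchanged if $g$ has finitely many conical
singularities elsewhere, as maximizing metrics may.
\end{rem}

\end{document}
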